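\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Sn}{\mathfrak{S}_n}
\newcommand{\la}{\lambda}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Total variation distance for weighted permutations]
{Total variation distance for random permutations with polynomial cycle
weights: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider random permutations of $n$ objects in which a cycle of length $m$
has weight $m^\gamma$, $\gamma>0$. Storm and Zeindler proved that the counts
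of the cycles of length at most $b$ approach independent Poisson variables in
total variation exactly when $b=o(n^{1/(1+\gamma)})$, and they gave a rate. We
give a short self-contained proof, in which the inequality $1-\cos y\le y^2/2$
takes the place of saddle-point analysis. The proof removes one term from the
rate and gives the limiting distance at the critical scale. As an application,
we show that the centering proposed for the Erd\H{o}s--Tur\'an law in this
model is too large.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Let $\Sn$ be the symmetric group of degree $n$, and let $C_m=C_m(\sigma)$ count
the $m$-cycles of $\sigma\in\Sn$. For uniformly chosen $\sigma$, Arratia and
Tavar\'e \cite{AT92} showed in 1992 that $(C_1,\dots,C_b)$ approaches a vector
of independent Poisson variables in total variation precisely when $b=o(n)$.
Such an approximation reduces many limit theorems to statements about
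independent variables. An example is the Erd\H{o}s--Tur\'an law, the
asymptotic normality of $\log O_n$, where $O_n$ is the order of $\sigma$; see
\cite{AT92b}. We are concerned with the corresponding approximation for the
following measure.

\begin{definition}\label{def:measure}
Fix $\gamma>0$ and put $\theta_m=m^\gamma$. The weighted measure on $\Sn$ is
\[
 \Pb_\Theta[\sigma]:=\frac1{h_n\,n!}\prod_{m=1}^n\theta_m^{C_m(\sigma)},
\]
where $h_n$ makes the total mass equal to $1$.
\end{definition}

Cycle weights were studied by Betz, Ueltschi and Velenik \cite{BUV11} and by
Ercolani and Ueltschi \cite{EU14}, who found that here the cycle through a
given point has length of order $n^{1/(1+\gamma)}$. Earlier, Erlihson and
Granovsky \cite{EG08} had identified this scale as a threshold for
independence in the associated random partitions. Set
\begin{equation}\label{eq:ell}
 \ell:=\Big(\frac n{\Gamma(1+\gamma)}\Big)^{\frac1{1+\gamma}},
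 \qquad \la_m:=m^{\gamma-1}e^{-m/\ell},
\end{equation}
let $Z_1,Z_2,\dots$ be independent Poisson variables with means
$\la_1,\la_2,\dots$, and write
\[
 d_b(n):=d_{TV}\big(\mathcal L(C_1,\dots,C_b),\mathcal L(Z_1,\dots,Z_b)\big).
\]
For these same $Z_m$, Storm and Zeindler \cite[Theorem~1.2]{SZ} proved in 2014
that $d_b(n)\to0$ if and only if $b=o(\ell)$, and that in this case
\[
 d_b(n)=O\big(b^{2+\gamma}n^{-\frac{2+\gamma}{1+\gamma}}+b^{-\frac\gamma6}
 +n^{-\frac\gamma{1+\gamma}}\big).
\]
They also remarked that a further saddle-point computation would remove the
middle term. In Section~\ref{sec:tv} we prove their theorem in the following
stronger form.

\begin{theorem}\label{thm:main}
Let $\gamma>0$ and $1\le b=b(n)\le n$. As $n\to\infty$, we have $d_b(n)\to0$
if and only if $b=o(n^{\frac1{1+\gamma}})$. More precisely:
\begin{enumerate}
\item[(i)] With an implied constant depending only on $\gamma$,
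\[
 d_b(n)=O\big(b^{2+\gamma}n^{-\frac{2+\gamma}{1+\gamma}}
 +n^{-\frac\gamma{1+\gamma}}\big).
\]
\item[(ii)] If $b/\ell\to x\in(0,\infty)$, then
$d_b(n)\to d_{TV}\big(\mathcal N(0,p_x),\mathcal N(0,1)\big)>0$, where
\[
 p_x:=\frac1{\Gamma(2+\gamma)}\int_x^\infty y^{1+\gamma}e^{-y}\,dy.
\]
\end{enumerate}
\end{theorem}

The usual route to such results, set out by Arratia and Tavar\'e \cite{AT94},
writes the density of one law with respect to the other as a quotient of two
point probabilities, and then finds asymptotics for both. In \cite{SZ} this
takes saddle-point expansions with error terms, uniform over a window that is
located by a mod-Gaussian estimate. The necessity of $b=o(\ell)$ is deduced
there from central limit theorems of Cipriani and Zeindler \cite{CZ15}.
Generating function asymptotics also underlie Pittel's work on integer
partitions \cite{Pi97} and the later results on permutations in
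\cite{BSZ,RZ20}. DeSalvo and Menz \cite{DM} treat a general class of
structures through a quantitative local limit theorem. They compare the
distance with that between two normal laws, so the form of the limit in (ii)
is the expected one. For identically distributed summands, the analogues of
(i) and (ii) are due to Diaconis and Freedman \cite{DF88}.

Our proof of (i) needs asymptotics for neither point probability. We divide
both by the integral of the \emph{modulus} of one characteristic function.
The density then takes the form $Q/\E Q$, where $Q$ is an average of cosines.
The bound $\cos y\le1$ gives $d_b(n)\le1-\E Q$, and the bound
$\cos y\ge1-y^2/2$ gives the rate. Part (ii) follows by dominated convergence
in the same formula. This normalization is the point of the paper, and the
other ingredients are standard. In particular, see Holst \cite{Ho81} for
Fourier inversion applied to conditioned sums, and D\"umbgen, Samworth and
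Wellner \cite{DSW21} for bounding total variation by the maximum of a density.

In \cite{SZ} the total variation estimate is applied to $\log O_n$. In
Section~\ref{sec:order}, which plays no part in the proof of
Theorem~\ref{thm:main}, we obtain the following bound.

\begin{proposition}\label{prop:order}
For $0<\gamma<1$ we have, as $n\to\infty$,
\[
 \E_\Theta[\log O_n]\le(1-\gamma+o(1))\,\Gamma(\gamma)\,\ell^\gamma\log\ell .
\]
\end{proposition}

It follows that the Erd\H{o}s--Tur\'an law cannot hold as stated in
\cite[Theorem~1.3]{SZ}; see Remark~\ref{rem:order}. Statements and numbers
quoted from \cite{SZ} are those of the arXiv version.

\section{Generalities}\label{sec:gen}

This section contains three standard facts, with their proofs. The symbols
$\Pb$ and $\E$ without a subscript refer to the variables $Z_m$.

\subsection{The conditioning relation}

Put $T:=\sum_{m\ge1}mZ_m$, which is almost surely finite. If $\sum_m mc_m=n$,
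then $n!/\prod_m m^{c_m}c_m!$ permutations have cycle counts $(c_m)$. Hence, on
the set of such sequences, the mass functions of $(C_m)$ and of $(Z_m)$ are
both proportional to $\prod_m m^{(\gamma-1)c_m}/c_m!$. This gives the
conditioning relation of \cite{AT94}:
\begin{equation}\label{eq:cond}
 \mathcal L(C_1,C_2,\dots)=\mathcal L(Z_1,Z_2,\dots\mid T=n).
\end{equation}

\subsection{Two sums}

For $a>0$, the function equal to $y^ae^{-y/\ell}$ for $y>0$ and to $0$
otherwise is continuous, and both it and its Fourier transform are
$O(|y|^{-1-a})$ at infinity. So Poisson summation
\cite[Chapter~VII, \S2]{SW71} applies and gives Lipschitz's formula
\[
 \sum_{m\ge1}m^ae^{-m/\ell}
 =\Gamma(1+a)\sum_{j\in\mathbb Z}(\ell^{-1}+2\pi ij)^{-1-a}.
\]
The terms with $j\ne0$ contribute $O(1)$, uniformly in $\ell$. Therefore
\begin{equation}\label{eq:moments}
 \sum_{m\ge1}m^k\la_m=\Gamma(k+\gamma)\,\ell^{k+\gamma}+O(1)
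 \qquad(k=1,2,3).
\end{equation}
In particular, $\E T=n+O(1)$.

Next, there is an absolute constant $c>0$ such that, for all integers $L\ge1$,
\begin{equation}\label{eq:cos}
 \sum_{L<m\le3L}(1-\cos mu)\ge cL\min(L^2u^2,1)\qquad(|u|\le\pi).
\end{equation}
Indeed, if $L|u|\le2$, then $|mu|\le6<2\pi$, so each term is at least a
constant times $m^2u^2$. If $L|u|>2$, the geometric sum $\sum e^{imu}$ has
modulus at most $1/|\sin(u/2)|\le\pi/|u|<\pi L/2$, so the left side is at least
$(2-\pi/2)L$.

\section{Total variation distance}\label{sec:tv}

Fix $K\ge1$ and suppose for now that $\ell\ge1$ and $0\le b\le K\ell$. Implied
constants, and the positive constants $c$, which may change from line to line,
depend only on $\gamma$ and $K$. Put
\[
 s:=\ell^{1+\gamma/2},\qquad
 X:=\frac1s\sum_{m\le b}m(Z_m-\la_m),\qquad
 Y:=\frac{T-n}s-X .
\]
Then $Y$ is independent of $Z_1,\dots,Z_b$, and $\E X=0$, $\E Y=O(1/s)$. By
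\eqref{eq:ell} and \eqref{eq:moments}, the variances $\alpha:=\Var X$ and
$\beta:=\Var Y$ satisfy
\begin{equation}\label{eq:var}
 \alpha=\frac1\ell\sum_{m\le b}\Big(\frac m\ell\Big)^{1+\gamma}e^{-m/\ell}
 \le\Big(\frac b\ell\Big)^{2+\gamma},
 \qquad \alpha+\beta=\Gamma(2+\gamma)+O(s^{-2}).
\end{equation}
Let $\varphi(v):=\E e^{ivY}$. We denote its argument by
$\delta(v)\in(-\pi,\pi]$ and turn its modulus into a probability density:
\[
 w(v):=\frac{|\varphi(v)|}{I}\,\one_{\{|v|\le\pi s\}},
 \qquad I:=\int_{-\pi s}^{\pi s}|\varphi(v)|\,dv .
\]

\begin{lemma}\label{lem:density}
The random variable $Q:=\int_\R\cos\big(vX+\delta(v)\big)w(v)\,dv$ takes values
in $[0,1]$, and
\begin{equation}\label{eq:key}
 d_b(n)=\E\Big(\frac Q{\E Q}-1\Big)^+\le1-\E Q
 \le\frac12\int_\R\big(\alpha v^2+\delta(v)^2\big)w(v)\,dv .
\end{equation}
\end{lemma}

\begin{proof}
Since $s(X+Y)=T-n$ is an integer,
\[
 \one_{\{T=n\}}=\frac1{2\pi s}\int_{-\pi s}^{\pi s}e^{iv(X+Y)}\,dv .
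\]
Averaging over $Y$ and taking real parts, we get
\begin{equation}\label{eq:inversion}
 \Pb[T=n\mid Z_1,\dots,Z_b]=\frac I{2\pi s}\,Q .
\end{equation}
Thus $Q\ge0$ and $\E Q>0$, while $Q\le1$ because $Q$ is an average of cosines.
By \eqref{eq:cond}, \eqref{eq:inversion} and Bayes' rule, $Q/\E Q$ is the
density of $\mathcal L(C_1,\dots,C_b)$ with respect to
$\mathcal L(Z_1,\dots,Z_b)$. This gives the equality in \eqref{eq:key}. The
first inequality holds because $0\le Q\le1$ implies
$(Q/\E Q-1)^+\le Q/\E Q-Q$. The second follows from $1-\cos y\le y^2/2$ and
$\E(vX+\delta(v))^2=\alpha v^2+\delta(v)^2$.
\end{proof}

To use \eqref{eq:key} we need only rough information about $\delta$ and $w$.

\begin{lemma}\label{lem:cf}
Put $r(v):=\ell^{-\gamma/2}(|v|+|v|^3)$ and $\kappa:=2\gamma/(2+\gamma)$. For
all $v\in\R$,
\begin{gather}
 \E e^{ivX}=e^{-\alpha v^2/2+O(r(v))},\qquad
 \varphi(v)=e^{-\beta v^2/2+O(r(v))},\label{eq:taylor}\\
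 \delta(v)=O(r(v)),\qquad w(v)=O\big(e^{-c|v|^\kappa}\big).\label{eq:bounds}
\end{gather}
The last bound also holds for $|\varphi(v)|$ when $|v|\le\pi s$.
\end{lemma}

\begin{proof}
The characteristic function of $mZ_m/s$ is $\exp(\la_m(e^{imv/s}-1))$. Insert
$e^{iy}-1=iy-y^2/2+O(|y|^3)$, which holds for all real $y$, and multiply over
$m\le b$ or over $m>b$. By \eqref{eq:moments}, both $s^{-3}\sum_m m^3\la_m$
and $\E Y$ are $O(\ell^{-\gamma/2})$. This proves \eqref{eq:taylor}, and with
it the bound on $\delta$.

Now let $|v|\le\pi s$ and $L:=\lceil K\ell\rceil\ge b$. For $L<m\le3L$ we have
$\la_m\ge c\ell^{\gamma-1}$, so \eqref{eq:cos} gives
\[
 -\log|\varphi(v)|=\sum_{m>b}\la_m\Big(1-\cos\frac{mv}s\Big)
 \ge c\min(v^2,\ell^\gamma)\ge c\big(|v/\pi|^\kappa-1\big),
\]
where the last step uses $\kappa<2$ and $\ell^\gamma=s^\kappa$. This is the
bound on $|\varphi|$. It passes to $w$, since \eqref{eq:taylor} shows that
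$|\varphi|\ge c$ on $[-1,1]$ and hence $I\ge c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) The claim is trivial if $b>\ell$, so let $1\le b\le\ell$ and $K=1$. By
\eqref{eq:bounds}, the second and sixth moments of $w$ are $O(1)$ and
$\delta(v)^2=O(\ell^{-\gamma}(v^2+v^6))$. Hence \eqref{eq:key} and
\eqref{eq:var} give
\begin{equation}\label{eq:rate}
 d_b(n)\le1-\E Q=O\big((b/\ell)^{2+\gamma}+\ell^{-\gamma}\big),
\end{equation}
which is (i).

(ii) Take $K=x+1$. The sum in \eqref{eq:var} is a Riemann sum, so
\[
 \alpha\to\alpha_x:=\int_0^xy^{1+\gamma}e^{-y}\,dy>0,\qquad
 \beta\to\beta_x:=\int_x^\infty y^{1+\gamma}e^{-y}\,dy>0 .
\]
By \eqref{eq:taylor}, $X$ converges in distribution to $\sqrt{\alpha_x}\,N$,
with $N$ standard normal. By Lemma~\ref{lem:cf} and dominated convergence,
$\varphi(v)\one_{\{|v|\le\pi s\}}\to e^{-\beta_xv^2/2}$ in $L^1(\R)$. Dividing
by the $L^1$ norms, we see that $we^{i\delta}$ converges in $L^1(\R)$ to the
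density of $\mathcal N(0,1/\beta_x)$. Therefore $Q=e^{-X^2/(2\beta_x)}+o(1)$,
uniformly in the value of $X$, and
\[
 Q\overset d\longrightarrow W:=\exp\Big(-\frac{\alpha_x}{2\beta_x}N^2\Big).
\]
As $0\le Q\le1$, the equality in \eqref{eq:key} yields
$d_b(n)\to\E(W/\E W-1)^+$. Weighting the law of $N$ by $W/\E W$ gives the
centered normal law of variance $\beta_x/(\alpha_x+\beta_x)=p_x<1$. This proves
(ii).

Finally, if $b=o(\ell)$, then $d_b(n)\to0$ by (i). Otherwise there is an $x>0$
with $b\ge x\ell$ for infinitely many $n$. Discarding coordinates cannot
increase total variation, so $d_b(n)\ge d_{\lfloor x\ell\rfloor}(n)$ for these
$n$, and the right side has a positive limit by (ii).
\end{proof}

\section{The Erd\H{o}s--Tur\'an law}\label{sec:order}

A typical permutation has about $\ell^\gamma$ cycles, of lengths about $\ell$.
A prime much smaller than $\ell^\gamma$ divides many of these lengths, but the
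least common multiple ignores the repetitions. This effect is known for random
sets of integers \cite{CRSZ14}. To quantify it we use the von Mangoldt function
$\Lambda$ and the estimates of Chebyshev and Mertens \cite[Chapter~4]{Ap76}:
\begin{equation}\label{eq:primes}
 \sum_{k\le y}\Lambda(k)=O(y),\qquad
 \sum_{k\le y}\frac{\Lambda(k)}k=\log y+O(1).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:order}]
Take $b=0$ in Section~\ref{sec:tv}. Then $Q$ is a constant, and
$Q=1-O(\ell^{-\gamma})$ as in \eqref{eq:rate}. Fourier inversion bounds every
point probability of $T$ by $I/(2\pi s)$, which equals $\Pb[T=n]/Q$ by
\eqref{eq:inversion}. Since $j\,\Pb[Z_m=j]=\la_m\Pb[Z_m=j-1]$, relation
\eqref{eq:cond} gives
\[
 \E_\Theta[C_m]=\la_m\frac{\Pb[T=n-m]}{\Pb[T=n]}\le\frac{\la_m}Q .
\]
A prime power divides $O_n$ if and only if it divides some cycle length. Hence
\[
 \E_\Theta[\log O_n]
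 =\sum_{k\le n}\Lambda(k)\,\Pb_\Theta[k\text{ divides }O_n]
 \le\frac1Q\sum_{k\le n}\Lambda(k)\min\Big(1,\sum_{j\ge1}\la_{jk}\Big).
\]
By \eqref{eq:primes}, the terms with $k\le\ell^\gamma$ contribute
$O(\ell^\gamma)$. Those with $k>\ell\log^2n$ contribute $o(1)$, because for
them $\sum_j\la_{jk}\le\sum_je^{-j\log^2n}=O(n^{-2})$. For the remaining $k$ we
use that $y^{\gamma-1}e^{-y/\ell}$ is decreasing, so that
\[
 \sum_{j\ge1}\la_{jk}\le\frac1k\int_0^\infty y^{\gamma-1}e^{-y/\ell}\,dy
 =\frac{\Gamma(\gamma)\ell^\gamma}k .
\]
By \eqref{eq:primes}, the sum of $\Lambda(k)/k$ over
$\ell^\gamma<k\le\ell\log^2n$ is $(1-\gamma+o(1))\log\ell$, and the proposition
follows.
\end{proof}

\begin{remark}\label{rem:order}
For $0<\gamma<1$, \cite[Theorem~1.3]{SZ} asserts that
$(\log O_n-G(n))/\sqrt{F(n)}$ is asymptotically standard normal, for explicit
functions with $G(n)\sim\Gamma(\gamma)\ell^\gamma\log\ell$ and
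$\sqrt{F(n)}=o(G(n))$. This would force $\log O_n/G(n)\to1$ in probability,
contradicting Proposition~\ref{prop:order} and Markov's inequality. The proof
of \cite[Lemma~4.6]{SZ} bounds $\sum_{k\le b}\exp(-ck^{\gamma-1})$ by $O(1)$,
although the terms of this sum tend to $1$. The total variation theorem does
not depend on that lemma. We do not prove a corrected central limit theorem
for $\log O_n$ here.
\end{remark}

\end{document}
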